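# A short proof that the three-dimensional tame automorphism group is acylindrically hyperbolic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be a field of characteristic zero. Lamy and Przytycki proved that $\mathrm{Tame}(k^3)$ acts on a contractible hyperbolic complex with loxodromic WPD elements. Hence this group is acylindrically hyperbolic, and $\mathrm{STame}(k^3)$ is not simple. We give a short proof of all these statements. A maximum principle for degrees replaces their case analysis of flat diagrams, and one inequality for closed paths replaces their study of geodesics near the axis. We also obtain the WPD property for their elements $g^nh$ for all $n\ge3$, rather than for even $n\ge 12$.

## 1. Introduction

Let $G=\mathrm{Tame}(k^3)$ be the group generated by the affine automorphisms of $k^3$ and the maps $(x_1+P(x_2,x_3),x_2,x_3)$. Let $\mathrm{STame}(k^3)$ be its subgroup of elements of Jacobian $1$. The group $G$ acts on $R=k[x_1,x_2,x_3]$ by $\varphi\cdot p=p\circ\varphi^{-1}$.

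A *coordinate system* is the triple of components of an element of $G$. Write $[p_1,\dots,p_r]$ for the linear span of $1,p_1,\dots,p_r$. The simplicial complex $\mathcal C$ of [BFL, La] is the union of the triangles
$$[z]\subset[y,z]\subset[x,y,z],$$
where $(x,y,z)$ runs over the coordinate systems. These three vertices have *types* $1,2,3$. Two vertices are adjacent exactly when one is properly contained in the other. We give the $1$-skeleton $\mathcal C^1$ its graph metric $d$.

Fix a vertex $o$. An element $f\in G$ is *loxodromic* if $d(o,f^No)\ge\lambda N$ for some $\lambda>0$ and all $N\geq 1$. It is *WPD* if, for each $K$ and all sufficiently large $N$, only finitely many $j\in G$ move both $o$ and $f^No$ by at most $K$. Define $g,h\in G$ by
$$g^{-1}=(x_2,\;x_1+x_2x_3,\;x_3),\qquad h^{-1}=(x_3,x_1,x_2).$$

**Theorem.** *Let $k$ be any field of characteristic zero.*

1. *$\mathcal C$ is contractible.*
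2. *$\mathcal C^1$ is Gromov-hyperbolic.*
3. *For every $n\ge3$, the element $f=g^nh$ is loxodromic and WPD.*
4. *$\mathrm{Tame}(k^3)$ and $\mathrm{STame}(k^3)$ are acylindrically hyperbolic, and $\mathrm{STame}(k^3)$ is not simple.*

### Previous work

The theorem is due to Lamy and Przytycki [LP], except that they prove the WPD property only for even $n\ge12$. Analogous results for the affine quadric threefold are in [BFL, Ma]. The later papers [LP2, LP3] construct a CAT(0) space for $G$ and use it to study finite subgroups and the Tits alternative. The proof in [LP] is the simplest earlier proof that I know.

I keep the framework of [LP]: Gauss–Bonnet for reduced diagrams, with curvature transported along edges. The projection of a link to a tree, the use of a coarse isoperimetric inequality, and the axis of $f$ also come from there. Lemmas 4, 6 and 8 below are versions of statements in [LP]. No result of [LP] is assumed.

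### What is new

* **Simpler weights.** In [LP] the transport depends on whether a polynomial $P(y,z)$ is a polynomial in a component of a plane automorphism. This requires the tree of $\mathrm{Aut}(k^2)$ and a description of the leading terms of all such components. Here we only ask whether the top homogeneous part of $P$ is a power of a linear form.
* **No case analysis of flat regions.** With these weights, a maximum principle shows that a flat vertex of type 1 lies in at most $8$ triangles (Proposition 3). In [LP] it may lie in $12$, as in the Euclidean tiling, and [LP, §6] excludes large flat regions configuration by configuration. Here a large flat region would simply close up, like an octahedron.
* **No splitting theorems for stabilisers.** A leading-monomial argument (Lemma 1) replaces the theorems of Jung–van der Kulk and Nagao, the connectedness of links, and the computation of vertex stabilisers.
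* **One inequality for the axis.** Lemma 7 holds for all closed paths, embedded or not. It shows at once that the axis is embedded, that $f$ is loxodromic, and that nearby translates of the axis overlap. It also gives the improved range $n\ge3$.

### Quoted results

The only fact about $G$ that we quote is the one from which [LP] also starts.

**(A)** *$\mathcal C$ is simply connected* [La, Prop. 5.7]. This is the geometric form of Umirbaev's presentation of $G$ [Um, Wr], and rests on Shestakov–Umirbaev theory.

Besides the standard existence of disc and sphere diagrams, recalled in §3, we use two general theorems.

**(B)** *A connected graph is hyperbolic if there are constants $A,L$ such that every closed path of length $\ell$ is, in the fundamental group of the graph, a product of at most $A\ell$ conjugates of closed paths of length at most $L$.* This is Gromov's isoperimetric criterion [BH, Thm III.H.2.9]. It does not require local finiteness.

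**(C)** *If a group that is not virtually cyclic acts on a hyperbolic space with a loxodromic WPD element, then it is acylindrically hyperbolic* [Os, Thm 1.2] *and has a nontrivial free normal subgroup* [DGO, Thm 8.7].

We also use two elementary facts.

**(F1)** If $k[x,y,z]=k[x',y,z]=R$, then $x'=ax+P(y,z)$ with $a\in k^*$.

**(F2)** For $d\ge2$, the $d$-th powers of at most three pairwise non-proportional linear forms in two variables are linearly independent. This follows from the Vandermonde determinant, since the characteristic is zero.

## 2. The link of a vertex of type 1

Fix a vertex $v=[z]$ of type 1. Its link is a bipartite graph with vertices of types 2 and 3. A *turn at $v$* is a path $(w,e,w')$ in the link with $e$ of type 2 and $w\ne w'$. By (F1) we can write
$$e=[y,z],\qquad w=[x,y,z],\qquad w'=[x+P(y,z),y,z],\qquad d=\deg P\ge2 .$$
We call $P(Y,z)$ a *polynomial of the turn*. Its top homogeneous part, viewed in $\mathrm{Sym}^d(e/k)$, is determined up to a scalar by the pair $\{w,w'\}$. So we can define a $G$-invariant *weight* of the turn:
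$$\omega(P)=\begin{cases}2&\text{if the top part is } cz^d,\\ 0&\text{if the top part is } c(Y+bz)^d,\\ 1&\text{otherwise.}\end{cases}$$
Note that
$$\omega(P)=0\quad\Longrightarrow\quad \deg_YP=\deg P\ge2. \tag{1}$$

For a vertex $u$ of the link, let $\bar u$ be the subspace $u+k[z]$ of $R$. Let $T$ be the graph that is the image of the link under $u\mapsto\bar u$. Its vertices still have types, since $\dim(\bar u/k[z])$ is the type of $u$ minus one.

**Lemma 1.** *$T$ is a forest.*

*Proof.* Take a non-backtracking path in $T$ whose successive type 2 vertices are $ky_i+k[z]$, for $0\le i\le m$. Between them lie the type 3 vertices $ky_i+ky_{i+1}+k[z]$, so $y_i,y_{i+1},z$ generate $R$. By (F1),
$$y_{i+1}=a_iy_{i-1}+P_i(y_i,z),\qquad a_i\in k^*. \tag{2}$$
Since the path does not backtrack, $P_i\notin kY+k[z]$.

Order the monomials in $y_1,y_0,z$ lexicographically, with $y_1>y_0>z$. Let $M_i$ be the leading monomial of $y_i$. Suppose that $M_i>M_{i-1}$ and $M_i\ge y_1$, as holds for $i=1$. The lexicographically largest monomial $Y^az^b$ of $P_i$ exceeds $Y$, so $M_{i+1}=M_i^az^b>M_i$. Thus the $M_i$ strictly increase, and the path cannot close up. ∎

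Call a turn $(w,e,w')$ a *fold* if $\bar w=\bar w'$. This means that $P\in kY+k[z]$, so **folds have weight 2**. The image in $T$ of a non-backtracking path in the link backtracks only at folds. Indeed, distinct type 2 vertices $e,e'\subset w$ span $w$, so $\bar e\ne\bar e'$.

Suppose that a second turn has the same image in $T$ as the turn $(w,e,w')$ above. Then its vertices are
$$[x+r,\,y+q,\,z],\qquad[y+q,\,z],\qquad[x+P(y,z)+s,\,y+q,\,z]$$
for some $q,r,s\in k[z]$. With $t=s-r$, it has the polynomial
$$\tilde P(Y,z)=P(Y-q(z),z)+t(z). \tag{3}$$
If the two turns have different middle vertices, then $\deg q\ge2$.

**Lemma 2.** *Let two turns have polynomials related by (3), with $\deg q\ge2$. Then $\omega(P)+\omega(\tilde P)\ge1$. If moreover $\deg t\le\deg q$, then $\omega(P)+\omega(\tilde P)\ge2$.*

*Proof.* There is nothing to prove unless one of the weights is $0$. By symmetry, assume $\omega(P)=0$. By (1),
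$$P=cY^d+L(z)Y^{d-1}+\cdots,\qquad c\in k^*,\quad \deg L\le1,\quad d=\deg P\geq 2.$$
The coefficient of $Y^{d-1}$ in $\tilde P$ is $L-dcq$, which has degree at least $2$. So $\deg\tilde P>d=\deg_Y\tilde P$, and $\omega(\tilde P)\ne0$ by (1).

If $\deg t\le\deg q$, then the only monomial of top degree in $\tilde P$ is $z^{d\deg q}$, which comes from $c(Y-q)^d$. So $\omega(\tilde P)=2$. ∎

**Proposition 3.** *The $r$ turns of an embedded cycle of length $2r$ in the link of $v$ have total weight at least $6$. If it equals $6$, then $r\le4$.*

*Proof.* Let $[y_i,z]$, for $i\in\mathbb Z/r$, be the successive type 2 vertices. Two of them lie in at most one type 3 vertex, so $r\ge3$. Relation (2) holds, and $P_i$ is a polynomial of the $i$-th turn.

The image of the cycle in $T$ is a finite tree. It has at least two leaves, so there are at least two folds. Four folds already give weight $8$, so two cases remain.

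*Two folds.* The two arcs between the folds map onto the same geodesic of $T$. So $r=2m$ with $m\ge2$, and after renumbering and rescaling,
$$y_{-i}=y_i+q_i(z),\qquad q_0=q_m=0,\qquad \deg q_i\ge2\quad(0<i<m).$$
By (2), for $0<i<m$ the turn with index $-i$ has the polynomial
$$P_i(Y-q_i,z)+q_{i+1}-a_iq_{i-1}.$$
By Lemma 2, each of the $m-1$ pairs of turns with indices $\pm i$ has weight at least $1$. **A pair for which $\deg q_i$ is maximal has weight at least $2$**, by the second part of that lemma. Together with the folds, this gives total weight at least $4+m$. This is at least $6$, and exceeds $6$ unless $r=4$.

*Three folds.* The total weight is at least $6$. Suppose that it equals $6$, so that all other turns have weight $0$. The three arcs between the folds map to geodesics, so the cycle runs once around a tripod in $T$ whose three ends have type 2.

A type 2 vertex in the interior of a leg would give two turns of weight $0$ with the same image, contrary to Lemma 2. So either all legs have length $1$ and $r=3$, or all have length $2$ and $r=6$. We exclude the latter.

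Put the folds at the even indices. After rescaling, $y_i=y+q_i(z)$ for $i=1,3,5$, where $q_1=0$ and $\deg(q_i-q_j)\ge2$ for $i\neq j$. Rescale $y_2,y_4$ so that $a_1=a_3=1$ in (2). Since $y_0\notin k[y,z]$, going round the cycle gives $a_5=1$ and
$$P_1(y+q_1,z)+P_3(y+q_3,z)+P_5(y+q_5,z)=0. \tag{4}$$
By (1), $P_i$ has a nonzero term $c_iY^{d_i}$ with $d_i=\deg P_i\ge2$. The maximum $d$ of the $d_i$ is attained at least twice.

If it is attained only by $d_i$ and $d_j$, then $c_j=-c_i$. The coefficient of $y^{d-1}$ in (4) is then $dc_i(q_i-q_j)$ plus a polynomial of degree at most $1$, so it is nonzero. This is a contradiction.

If all three $d_i$ equal $d$, give $z$ degree $1$ and $y$ degree $M=\max\deg q_i\geq 2$. The part of (4) of degree $dM$ reads $\sum c_i(y+\lambda_iz^M)^d=0$, where $\lambda_i$ is the coefficient of $z^M$ in $q_i$. The $\lambda_i$ are not all equal, so one of them differs from both others. This contradicts (F2). ∎

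## 3. Diagrams and contractibility

A *diagram* is a disc or oriented sphere $D$ glued from finitely many triangles, with a map to $\mathcal C$ that sends each triangle isomorphically onto a triangle. Its vertices inherit types. We use two standard facts about simplicial $2$-complexes (see [LS, Chs. III and V] and [Ge]):

* an embedded null-homotopic cycle bounds a disc diagram;
* if the complex is simply connected, then $H_2=\pi_2$ is generated by the classes of sphere diagrams.

A diagram is *reduced* if adjacent triangles have distinct images, and distinct edges at any type 1 vertex have distinct images.

**Lemma 4.** *Every embedded cycle in $\mathcal C^1$ bounds a reduced disc diagram. If $H_2(\mathcal C)\ne0$, then there is a reduced sphere diagram. In both cases the diagram can be taken simplicial.*

*Proof.* By (A), there are disc diagrams with the given boundary, or sphere diagrams with nonzero class, respectively. Among them choose $D$ with the fewest triangles and, subject to this, the most type 1 vertices. Regard a disc as a sphere with one extra face. The boundary of this face stays embedded under the operations below, because it embeds in $\mathcal C$.

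A diagram with the fewest triangles has no two edges with the same endpoints. Otherwise, cut along them and close up each half to a sphere. Keeping the half with the extra face, or a half with nonzero class, gives a smaller diagram. A sphere with two triangles has class zero, so $D$ is simplicial.

Suppose that distinct edges $au,au'$ have the same image. Cut along the arc $uau'$ and close the resulting square hole in the other way. This splits $a$ in two and identifies $u$ with $u'$. It preserves the number of triangles, and the boundary or the class. By the choice of $D$, the vertex $a$ is not of type 1.

Finally, if adjacent triangles $abu,abu'$ had the same image, this move would make $bu,bu'$ two edges with the same endpoints. We have seen that this is impossible. ∎

Let $D$ be a reduced simplicial diagram. Call an edge *special* if it joins vertices of types 1 and 2. Each triangle has exactly one special edge. The two triangles along an interior special edge define a turn at the image of its type 1 end, and we give the edge the weight of this turn. Special edges on the boundary get weight $1$.

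We measure angles in units of $\pi/3$. If the special edge of a triangle has weight $\omega$, give the triangle the angles
$$\frac\omega2,\qquad 2-\frac\omega2,\qquad 1$$
at its vertices of types $1,2,3$. These are nonnegative and sum to $3$. Let $\theta(u)$ be the sum of the angles at a vertex $u$. Euler's formula gives
$$\sum_{u\notin\partial D}(6-\theta(u))+\sum_{u\in\partial D}(3-\theta(u))=6\chi(D). \tag{5}$$

**Proposition 5.** *At an interior vertex $u$, the number $\theta(u)$ is an integer and is at least $6$. If $\theta(u)=6$, then $u$ lies in at most $8$, exactly $4$, or exactly $6$ triangles, according as its type is $1$, $2$ or $3$.*

*Proof.* For type 1, $\theta(u)$ is the total weight of an embedded cycle in a link, and Proposition 3 applies.

For type 3, $\theta(u)$ is the number of triangles at $u$. The link of a type 3 vertex $w$ of $\mathcal C$ is the incidence graph of the projective plane $\mathbb P(w/k)$, which has girth $6$.

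For type 2, let $u$ lie in $2r$ triangles, where $r\ge2$. Then $\theta(u)=\sum_{i=1}^r(4-\omega_i)$, where the $\omega_i$ are the weights of the special edges at $u$.

* If $r=2$, the two turns consist of the same $(w,e,w')$, seen from distinct type 1 vertices. If one weight is $2$, the other is $0$. So $\omega_1+\omega_2\le2$ and $\theta(u)\ge6$.
* If $r=3$, the type 3 neighbours map to vertices $[x+Q_i(y,z),y,z]$. The polynomials $Q_1-Q_2$, $Q_2-Q_3$, $Q_3-Q_1$ sum to zero. If all three weights were $2$, their top parts would be multiples of powers of pairwise non-proportional linear forms, since the type 1 neighbours have distinct images. In the highest degree this contradicts (F2). So $\theta(u)\ge7$.
* If $r\ge4$, then $\theta(u)\ge2r\ge8$. ∎

**Proof of part 1 of the Theorem.** By (5) and Proposition 5, there is no reduced simplicial sphere diagram. So $H_2(\mathcal C)=0$ by Lemma 4. A simply connected $2$-complex with $H_2=0$ is contractible, by the theorems of Hurewicz and Whitehead. ∎

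## 4. Hyperbolicity

**Proof of part 2 of the Theorem.** We verify (B). By splitting closed paths at repeated vertices, it suffices to treat an embedded cycle of length $\ell$. Fill it with a diagram $D$ as in Lemma 4. Let $S$ consist of the boundary vertices and the interior vertices with $\theta\ge7$. By (5) and Proposition 5, $|S|\le \ell+3\ell=4\ell$.

*Step 1: every vertex of $D$ is within distance $5$ of $S$.* Otherwise some type 1 vertex $v$ has no vertex of $S$ within distance $4$. Call the star of a type 3 vertex a *tile*. By Proposition 5, near $v$ each tile is a barycentrically subdivided triangle with corners of type 1. Exactly two tiles meet along each side, and at most four meet at each corner.

For each tile $t$ at $v$, let $t'$ be the tile across the side opposite to $v$. Let $F$ be the family of all these tiles $t$ and $t'$. Their vertices are within distance $4$ of $v$.

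Let $u\ne v$ be a corner of $t$, and let $s$ be the other tile along the side $vu$. Going round $u$ we meet $t',t,s,s'$ in succession, so these are all the tiles at $u$. Every side of every tile of $F$ contains such a corner $u$, so both tiles along that side belong to $F$. Thus $F$ forms a closed surface inside a disc, which is absurd.

*Step 2: a coarse filling.* For each vertex outside $S$, choose an edge to a neighbour closer to $S$. These edges form a spanning forest in which each tree contains exactly one vertex of $S$. Let $\rho(u)$ be the image in $\mathcal C$ of the vertex of $S$ in the tree of $u$.

Fix one geodesic for each unordered pair of vertices of $\mathcal C$. Map $D^1$ to $\mathcal C^1$ by sending each edge $uu'$ to the chosen geodesic from $\rho(u)$ to $\rho(u')$. By Step 1 this geodesic has length at most $11$. On $\partial D$ the map is the given cycle.

The cycle is therefore a product of conjugates of closed paths of length at most $33$, one for each triangle of $D$. Such a path is trivial in $\pi_1(\mathcal C^1)$ unless the vertices of the triangle lie in three different trees.

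Let $\tau$ be the number of triangles meeting three trees. Join the centre of each of them to its three vertices, and contract every tree to a point. This gives a simple bipartite planar graph with $\tau+|S|$ vertices and $3\tau$ edges. So $3\tau\le2(\tau+|S|)$, whence $\tau\le8\ell$. Thus (B) applies. ∎

## 5. The loxodromic WPD elements

From now on $(x,y,z)=(x_1,x_2,x_3)$, $n\ge3$ and $f=g^nh$. Put $u_i=g^i\cdot x$ for $i\in\mathbb Z$. Then
$$u_0=x,\qquad u_1=y,\qquad u_{i+1}=u_{i-1}+zu_i,$$
and $f\cdot x=z$, $f\cdot z=u_{n+1}$.

Put $v_i=f^i[x]$. Let $\gamma$ be the $f$-invariant bi-infinite path that joins each $v_i$ to $v_{i+1}$ through $f^i[x,z]$. The neighbours of $v_1=[z]$ on $\gamma$ are $[u_0,z]$ and $[u_{n+1},z]$. These are distinct and $v_0\neq v_1$, so $\gamma$ does not backtrack.

**Lemma 6.** *The turns of any non-backtracking path $\delta$ from $[u_0,z]$ to $[u_{n+1},z]$ in the link of $[z]$ have total weight at least $n$.*

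*Proof.* Put $e_i=[u_i,z]$ and $w_i=[u_i,u_{i+1},z]$. Every turn of the path $e_0,w_0,e_1,\dots,w_n,e_{n+1}$ has the polynomial $Yz$, so is not a fold. Hence this path maps to a geodesic in $T$, and the image of $\delta$ passes through $\bar w_0,\dots,\bar w_n$ in order.

For $1\le i\le n$, let $\delta_i$ be the subpath of $\delta$ that ends at the first visit to $\bar w_i$ and starts at the last visit to $\bar w_{i-1}$ before that. These subpaths have no turns in common. The second and the penultimate vertices of $\delta_i$ both map to $\bar e_i$.

If $\delta_i$ has length greater than $2$, its image must therefore backtrack, and $\delta_i$ contains a fold. If it has length $2$, then by (3) it is a turn with the polynomial $(Y-q(z))z+t(z)$, whose weight is nonzero by (1). In both cases $\delta_i$ contributes at least $1$. ∎

Let $c$ be a closed edge path of positive length in $\mathcal C^1$, with cyclically ordered positions. A position is *straight* if the two-edge subpath centred there is a $G$-translate of a subpath of $\gamma$, in either direction. Otherwise it is a *corner*. Let $\beta(c)$ be the number of corners. Let $\mu(c)$ be the number of straight positions whose vertex has type 1 and is visited only once by $c$.

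**Lemma 7.** $\mu(c)\le3(\beta(c)-2)$.

*Proof.* We use induction on the length. If the length is $2$, then $\beta=2$ and $\mu=0$.

If $c$ visits a vertex twice, split it there into shorter closed paths $c'$ and $c''$. Then $\mu(c)\le\mu(c')+\mu(c'')$ and $\beta(c')+\beta(c'')\le\beta(c)+2$. So the inequalities for $c'$ and $c''$ give the one for $c$.

Otherwise $c$ is an embedded cycle, and we fill it as in Lemma 4. A corner has $\theta\ge0$. A straight vertex of type 2 lies on two special boundary edges, which belong to different triangles, so it has $\theta\ge\frac32+\frac32=3$. A straight vertex of type 1 has $\theta\ge\frac12+n+\frac12\ge4$, by Lemma 6. Now (5) and Proposition 5 give $6\le3\beta(c)-\mu(c)$. ∎

**Lemma 8.** *For each $i$, at most four elements of $G$ fix all of $v_i,v_{i+1},v_{i+2},v_{i+3}$.*

*Proof.* We may take $i=-1$. Define $F_0=1$, $F_1=t$ and $F_{m+1}=tF_m+F_{m-1}$. By induction, $F_n=t^n+(n-1)t^{n-2}+\cdots$. Comparing the top three coefficients shows that, for $a\neq0$,
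$$F_n(at+a')\in k\,F_n(t)\quad\Longrightarrow\quad a'=0,\ \ a=\pm1. \tag{6}$$
We have $v_0=[x]$, $v_1=[z]$, $v_2=[u_{n+1}]$ and $v_{-1}=h^{-1}[u_{-n}]$. The recursion for the $u_i$ gives
$$v_2=[F_{n-1}(z)x+F_n(z)y],\qquad v_{-1}=[F_n(-x)y+F_{n-1}(-x)z].$$

Let $\varphi$ fix these four vertices. Then $\varphi\cdot x=ax+a'$ and $\varphi\cdot z=cz+c'$. By (F1), $\varphi\cdot y=by+Q(x,z)$. Here $a,b,c\in k^*$. Since $\varphi$ fixes $v_2$, there are $\lambda,\nu\in k$ with
$$F_{n-1}(cz+c')(ax+a')+F_n(cz+c')(by+Q)=\lambda\big(F_{n-1}(z)x+F_n(z)y\big)+\nu .$$
Setting $y=0$ and comparing degrees in $z$ gives $Q=0$. The coefficient of $y$ and (6) give $c'=0$, $c=\pm1$ and $\lambda=bc^n$. The coefficient of $xz^{n-1}$ gives $\lambda=ac^{n-1}$, so $b=a/c$. Finally, since $\varphi$ fixes $v_{-1}$, the coefficient of $y$ there and (6) give $a'=0$ and $a=\pm1$. ∎

**Proof of part 3 of the Theorem.** We apply Lemma 7 three times. Let $\gamma_N$ be the part of $\gamma$ from $v_0$ to $v_N$, where $N\geq 1$.

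*The path $\gamma$ is embedded.* A closed subpath of positive length would have at most one corner, contrary to Lemma 7.

*The element $f$ is loxodromic.* Close up $\gamma_N$ by a geodesic of length $L=d(v_0,v_N)$. All corners lie on this geodesic, so $\beta\le L+1$. At least $N-L$ of the vertices $v_0,\dots,v_N$ lie off it, so $\mu\ge N-L$. Hence $N-L\le3(L-1)$, and $d(v_0,f^Nv_0)\ge N/4$.

*The element $f$ is WPD.* Let $K\ge0$ be an integer and let $N+1\ge4(8K+3)$. Suppose that $j\in G$ moves both $v_0$ and $v_N$ by at most $K$. Form a closed path from $\gamma_N$, the reverse of $j\gamma_N$, and two connecting paths of length at most $K$. It has $\beta\le2K+2$, so $\mu\le6K$.

Each of $v_0,\dots,v_N$ is counted by $\mu$, or lies on a connecting path, or lies on $j\gamma_N$. So all but at most $8K+2$ of them lie on $j\gamma_N$. By the choice of $N$, some four consecutive vertices $v_i,\dots,v_{i+3}$ do. Thus $j^{-1}$ maps these four vertices into the finite path $\gamma_N$.

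There are finitely many choices for $i$ and for the four images. By Lemma 8, each choice is realised by at most four elements. So there are finitely many $j$. ∎

**Proof of part 4 of the Theorem.** The Jacobians of $g$ and $h$ are $-1$ and $1$, so $g^4h\in\mathrm{STame}(k^3)$. By parts 2 and 3, both groups act on a hyperbolic graph with a loxodromic WPD element. Both contain a group of translations isomorphic to $\mathbb Z^2$, so they are neither virtually cyclic nor free. By (C), both are acylindrically hyperbolic and have a nontrivial proper normal subgroup. ∎

## References

[BFL] C. Bisi, J.-P. Furter, S. Lamy, *The tame automorphism group of an affine quadric threefold acting on a square complex*, J. Éc. polytech. Math. 1 (2014); arXiv:1312.6153.

[BH] M. Bridson, A. Haefliger, *Metric spaces of non-positive curvature*, Springer, 1999.

[DGO] F. Dahmani, V. Guirardel, D. Osin, *Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces*, Mem. Amer. Math. Soc. 245 (2017).

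[Ge] S. Gersten, *Reducible diagrams and equations over groups*, in Essays in group theory, MSRI Publ. 8, Springer, 1987.

[La] S. Lamy, *Combinatorics of the tame automorphism group*, Ann. Fac. Sci. Toulouse Math. 28 (2019), 145–207; arXiv:1505.05497.

[LP] S. Lamy, P. Przytycki, *Acylindrical hyperbolicity of the three-dimensional tame automorphism group*, Ann. Sci. Éc. Norm. Supér. 52 (2019); arXiv:1610.05457.

[LP2] S. Lamy, P. Przytycki, *Presqu'un immeuble pour le groupe des automorphismes modérés*, arXiv:1802.00481.

[LP3] S. Lamy, P. Przytycki, *Tits alternative for the 3-dimensional tame automorphism group*, arXiv:2206.05611.

[LS] R. Lyndon, P. Schupp, *Combinatorial group theory*, Springer, 1977.

[Ma] A. Martin, *On the acylindrical hyperbolicity of the tame automorphism group of $\mathrm{SL}_2(\mathbb C)$*, arXiv:1512.07526.

[Os] D. Osin, *Acylindrically hyperbolic groups*, Trans. Amer. Math. Soc. 368 (2016).

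[Um] U. Umirbaev, *Defining relations of the tame automorphism group of polynomial algebras in three variables*, J. reine angew. Math. 600 (2006); arXiv:math/0607028.

[Wr] D. Wright, *The generalized amalgamated product structure of the tame automorphism group in dimension three*, Transform. Groups 20 (2015); arXiv:1310.8325.
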